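# Fixed-lag particle methods and the optimal cost of online Bayesian inference in implicit state space models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an implicit state space model the hidden chain can be simulated, but its transition density cannot be evaluated. It has been an open question whether the parameter posterior of such a model can be tracked with uniformly small error at a bounded cost per observation. We show that in general it cannot. Even for uniformly mixing, identifiable models that are analytic in the parameter, accuracy $\varepsilon$ at time $n$ requires of order $\varepsilon^{-2}\log^2 n$ simulations per observation. A fixed-lag particle method attains this order, whereas the cost per observation of SMC² grows linearly in $n$. The obstruction is misspecification: when the data come from the model, a variant of the method has bounded cost and memory.

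## 1. Introduction

Let $X=\{X_t;t\ge1\}$ be a Markov chain on a measurable space $\mathsf X$, observed through a process $Y$ with values in $\mathsf Y$. The initial law and the transition kernel of $X$ have densities $\nu_\theta$ and $q_\theta(x,\cdot)$ with respect to a probability measure $\mu$. Given $X$, the observations are independent, and $Y_t$ has density $g_\theta(X_t,\cdot)$ with respect to a probability measure $\lambda$. The parameter has a prior density $\varpi$ on a compact cube $\Theta\subset\mathbb R^d$. The likelihood of the stretch $Y_{s:t}=(Y_s,\dots,Y_t)$, with the chain restarted at time $s$, is

$$
Z_{s,t}(\theta)=\int \nu_\theta(x_s)g_\theta(x_s,Y_s)\prod_{i=s+1}^t q_\theta(x_{i-1},x_i)g_\theta(x_i,Y_i)\,\mu^{\otimes(t-s+1)}(\mathrm dx_{s:t}),
$$

with $Z_{s,s-1}=1$. We wish to compute, as the data arrive, the posterior distributions

$$
\Pi_n(\mathrm d\theta)\propto \varpi(\theta)e^{\ell_n(\theta)}\,\mathrm d\theta,\qquad \ell_n=\log Z_{1,n}.
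$$

In many applications $q_\theta$ is defined only through a simulation code. Following Bretó *et al.* [2], we call an algorithm *plug-and-play* if its only access to $\nu_\theta$ and $q_\theta$ is a simulator. A call to the simulator, with adaptively chosen arguments $\theta$ or $(\theta,x)$, returns a fresh draw from the corresponding law. We charge one unit for a call, for an evaluation of $g_\theta$ or $\varpi$, for a random number, and for an elementary operation on real numbers.

When $\theta$ is known, the bootstrap particle filter is plug-and-play, and under mixing conditions its error stays bounded over time at a constant cost per step. Jacob [12] singled out the existence of such a method for unknown $\theta$ as an open question. Chopin *et al.* [4] had earlier doubted that joint inference on parameter and states could be carried out in this way.

We say that a family of algorithms indexed by $\varepsilon$ is *exact and online* if each member has an expected cost per observation that is bounded in $n$, and if the supremum over $n$ of the expected error vanishes as $\varepsilon\to0$. Errors are measured in total variation or in the weaker Kolmogorov distance. This choice matters because $\Pi_n$ has width $n^{-1/2}$. Any consistent point estimate eventually reproduces the integral of a fixed continuous function, whereas these distances demand correct credible intervals.

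The reference plug-and-play method is the SMC² algorithm of Chopin *et al.* [4]. It is exact, but a run over $n$ observations costs of order $n^2$ (see [12]). Del Moral *et al.* [8] bound the cost per step at the price of a bias. Crisan and Míguez [5] prove a time-uniform bound for a nested particle filter, under the assumption that the parameter posterior forgets its prior uniformly over all priors. That assumption is unavailable here, since Bayes' formula leaves point masses unchanged. Deligiannidis *et al.* [6] reduce the offline cost by reusing random numbers, but it remains superlinear in $n$. One-pass Bayesian methods such as that of Lee *et al.* [15] require a tractable likelihood. We know of no earlier lower bound for the problem.

We answer the question for uniformly mixing, identifiable models that depend analytically on $\theta$.

* No plug-and-play family is exact and online. Accuracy $\varepsilon$ at time $n$ requires of order $\varepsilon^{-2}n\log^2n$ calls in total, even offline (Theorem 3.2).
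* After a start-up period, a recursive method achieves accuracy $\varepsilon$ at cost $O(\varepsilon^{-2}\log^2n)$ per observation, so the lower bound is sharp (Theorem 3.3).
* If the data are generated by the model and observations can be simulated, an exact and online family exists (Theorem 3.5).

The method rests on the fixed-lag principle of Olsson *et al.* [16], which builds on Kitagawa and Sato [13]. By forgetting, each term of an additive functional can be computed from a window of order $\log n$ observations. In [16] this reduces the variance of Monte Carlo EM. Here it splits the log-likelihood into pieces short enough to be estimated without bias and then differentiated numerically.

## 2. Particle approximation of the score

### 2.1. The fixed-lag estimator

Put $h_{s,t}=\log(Z_{s,t}/Z_{s,t-1})$ for $s\le t$, and $h_{t+1,t}=0$. With $D_{s,t}=h_{s,t}-h_{s+1,t}$, which depends on the data only through $Y_{s:t}$, we have

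$$
h_{a,t}=\sum_{s=a}^tD_{s,t},\qquad \ell_n=\sum_{t=1}^n\sum_{s=1}^tD_{s,t}.
\tag{2.1}
$$

Forgetting makes $D_{s,t}$ geometrically small in $t-s$. Given a lag $\Delta$, we therefore replace the contribution of the block $(\tau,\tau+\Delta]$ to the log-likelihood by

$$
f_\tau=\log Z_{\tau-\Delta+1,\tau+\Delta}-\log Z_{\tau-\Delta+1,\tau}
=\sum_{t=\tau+1}^{\tau+\Delta}\ \sum_{s=\tau-\Delta+1}^{t}D_{s,t}.
\tag{2.2}
$$

Let $Z$ be one of the two likelihoods in (2.2), at a given $\theta$. The bootstrap filter with multinomial resampling at every step provides an unbiased estimate $\widehat Z$, the product over time of the average weights. Its logarithm is biased, and we correct this by the randomization of Blanchet and Glynn [1].

Draw $l\ge1$ with probability $p_l\propto2^{-3l/2}$, and run $2^l+1$ independent filters with $2\Delta$ particles each. Let $\widehat Z_0$ be the first estimate, and let $A$ and $A'$ be the averages of the two halves of the others. We estimate $\log Z$ by

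$$
\Lambda=\log\widehat Z_0+\frac1{p_l}\Bigl\{\log\frac{A+A'}2-\frac{\log A+\log A'}2\Bigr\}.
\tag{2.3}
$$

The simulator gives no derivatives, so we differentiate from function values. Fix $r>0$ and set, for $0\le j<J=\lfloor r\Delta/\pi\rfloor$,

$$
u_j=\frac{(j+\frac12)\pi}{\Delta},\qquad w_j=\frac{(-1)^jG(u_j)}{\Delta u_j^2},\qquad G(z)=e^{-\Delta z^2/(4r)}\,\frac{\sin(\Delta z/2)}{\Delta z/2}.
$$

With $e_1,\dots,e_d$ the coordinate vectors, define

$$
(\nabla_\Delta f)_i(\theta)=\sum_{j=0}^{J-1}w_j\{f(\theta+u_je_i)-f(\theta-u_je_i)\}.
\tag{2.4}
$$

This is the differentiation formula of Riesz [19] with a damping factor. Gaussian damping of sampling series is studied, for instance, by Qian [17].

A *replicate* for the block $(\tau,\tau+\Delta]$ at $\theta$ is computed as follows. Draw $j<J$ with probability $p_j'\propto(j+1)^{-2}$. Estimate the values $f_\tau(\theta\pm u_je_i)$ by independent uses of (2.3). Return the $j$th term of (2.4), with these estimates inserted, divided by $p'_j$. A replicate has expected cost $O(\Delta^2)$.

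### 2.2. The posterior recursion

Fix a small $\varepsilon>0$. Let $N=\lceil\varepsilon^{-2}\rceil$ and $n_1=\lceil\varepsilon^{-16}\rceil$, and let $n_0$ be the smallest power of two not below $\varepsilon^{-4}$. For a constant $c_0>0$, let $\Delta(T)$ be the smallest power of two such that $e^{-c_0\Delta(T)}\le1/T$. The constants $r$ and $c_0$ are specified after Theorem 3.1.

*Start-up.* Up to time $n_1$ we use brute force. Partition $\Theta$ into $O(\varepsilon^{-17d})$ equal cubes of side at most $\varepsilon^{17}$. At the centre of each, run a bootstrap filter with $M_0=\lceil\varepsilon^{-17d-39}\rceil$ particles, giving estimates $\widehat\ell_n$ of $\ell_n$. For $n\le n_1$, the output $\widehat\Pi_n$ has a density that is constant on each cube and proportional to $\varpi e^{\widehat\ell_n}$ at its centre.

Let $\widehat\theta$ be a centre maximizing $\widehat\ell_{n_0}$. Using fresh filters of the same size, compute

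$$
\widehat H_{ij}=-\frac1{4\varepsilon^2n_0}\sum_{a,b\in\{-1,1\}}ab\,\widehat\ell_{n_0}(\widehat\theta+\varepsilon ae_i+\varepsilon be_j),\qquad i\le j,
$$

and extend by symmetry. If $\widehat H$ is not positive definite, replace it by the identity. Put $\mathsf B=\Theta\cap(\widehat\theta+[-\varepsilon,\varepsilon]^d)$ and $v_{n_0}=n_0\widehat\theta$.

*Algorithm I.* Divide the time after $n_0$ into epochs $(T,2T]$, where $T=n_0,2n_0,4n_0,\dots$, and divide each epoch into blocks of length $\Delta=\Delta(T)$. Let $\vartheta_T$ be the Euclidean projection of $v_T/T$ on $\mathsf B$. For each block $(\tau,\tau+\Delta]$ of the epoch, let $\widehat S_\tau$ be the average of $N\Delta$ independent replicates at $\vartheta_T$, and set

$$
v_{\tau+\Delta}=v_\tau+\Delta\vartheta_T+\widehat H^{-1}\widehat S_\tau .
\tag{2.5}
$$

The replicates are computed during the $\Delta$ time steps that follow the block, $N$ at each step. For $n>n_1$, the output is

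$$
\widehat\Pi_n=\mathcal N\bigl(v_{n'}/n',\,(n\widehat H)^{-1}\bigr),
$$

where $n'\ge n-2\Delta(n)$ is the end of the last block processed. Thus $v_{n'}/n'$ is an average of one-step Newton estimates.

## 3. Theoretical evaluation of the cost

Write $\Theta_r$ for the set of points of $\mathbb C^d$ at distance less than $r$ from $\Theta$. We impose the following condition on the model.

**(A1)** There are $r_0,C_0>0$ such that the model is defined at all real points of $\Theta_{r_0}$, and the functions $\log\nu_\theta(x)$, $\log q_\theta(x,x')$ and $\log g_\theta(x,y)$ of $\theta$ extend holomorphically to $\Theta_{r_0}$, with modulus at most $C_0$, for all $x,x',y$. The prior density is Lipschitz and bounded away from zero on $\Theta$.

Put $\rho=1-e^{-2C_0}$. We need forgetting for complex parameters. Results of this kind are due to Han and Marcus [11] and Tadić and Doucet [20]; a short proof of the version we use is given in Section A.1.

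**Theorem 3.1.** *Assume* (A1). *There are $r\in(0,r_0/4]$ and $C<\infty$, depending only on $r_0$, $C_0$ and $d$, such that every $D_{s,t}$ extends holomorphically to $\Theta_{4r}$ and satisfies $|D_{s,t}|\le C\rho^{(t-s)/2}$ there, for all observations.*

The algorithms use this $r$, and $c_0=\min\{r/16,\frac14\log(1/\rho)\}$. The data need not come from the model, but they must be weakly dependent.

**(A2)** The process $Y$ is stationary, and its strong mixing coefficients $\alpha(i)$ are summable.

By (2.1) and Theorem 3.1, $\mathbb E\ell_n/n$ then converges to the holomorphic function $\bar\ell=\sum_{j\ge0}\mathbb ED_{1,1+j}$.

**(A3)** The function $\bar\ell$ has a unique maximizer $\theta_\star$ on $\Theta$. It is an interior point, and $H=-\nabla^2\bar\ell(\theta_\star)$ is positive definite.

By compactness, (A3) gives $\bar\ell(\theta)-\bar\ell(\theta_\star)\le-c|\theta-\theta_\star|^2$ on $\Theta$. Below, $c$ and $C$ denote positive constants that may change between occurrences and never depend on $n$, $T$, $\Delta$ or $\varepsilon$.

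### 3.1. Main results

The lower bound already holds for a very simple family. Let $\Theta=[-\frac12,\frac12]$ and $\mathsf X=\mathsf Y=\{-1,1\}^2$, with uniform $\varpi$, $\mu$ and $\lambda$. For a function $m$ on $I=(-\frac34,\frac34)$, consider the model

$$
q_\theta(x,x')=\nu_\theta(x')=(1+\theta x_1')(1+m(\theta)x_2'),\qquad g(x,y)=\bigl(1+\tfrac12x_1y_1\bigr)\bigl(1+\tfrac12x_2y_2\bigr).
\tag{3.1}
$$

Whatever $m$ is, the data are independent and identically distributed, with independent coordinates of means $0$ and $\frac12$. The algorithm may know everything except $m$. Its error is

$$
\operatorname{err}_n(m)=\mathbb E\sup_{u\in\mathbb R}\bigl|\widehat\Pi_n((-\infty,u])-\Pi_n((-\infty,u])\bigr|.
$$

Let $\mathcal H$ be the set of holomorphic functions on $\Theta_{1/4}$ that are real on $I$ and satisfy $\sup|m|<\gamma$.

**Theorem 3.2.** *There are absolute constants $\gamma,c,\varepsilon_0,n_\star>0$ such that all models (3.1) with $m\in\mathcal H$ satisfy* (A1)–(A3), *with common constants, and such that the following hold.*

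(i) *Let $\varepsilon\le\varepsilon_0$ and $n\ge n_\star$. A plug-and-play algorithm with $\operatorname{err}_n(m)\le\varepsilon$ for all $m\in\mathcal H$ makes, when $m=0$, an expected number of calls of at least $c\,\varepsilon^{-2}n\log^2n$.*

(ii) *Consider countably many plug-and-play algorithms, each making $o(n\log^2n)$ expected calls up to time $n$ for every $m\in\mathcal H$. There is a single $m\in\mathcal H$ for which all of them have $\limsup_n\operatorname{err}_n(m)\ge c$.*

(iii) *If $\mathcal H$ is replaced in* (i) *by the ball $\|m\|_{C^\beta(I)}\le\gamma$, where $\beta\ge2$ is an integer, the bound becomes $c\,\varepsilon^{-2}n^{\beta/(\beta-1)}$.*

Part (ii) rules out exact and online families, even if their constants may depend on the model. Part (iii) with $\beta=2$ shows that the quadratic cost of SMC² cannot be improved for models that are only twice differentiable. The exponent in (iii) is that of derivative-free stochastic optimization (Polyak and Tsybakov [18]). Related upper bounds for derivative-free score estimation are given by Doucet *et al.* [9].

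**Theorem 3.3.** *Assume* (A1)–(A3). *There are $C,\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$, Algorithm I has the following properties.*

(i) $\displaystyle\sup_{n\ge1}\mathbb E\|\widehat\Pi_n-\Pi_n\|_{\mathrm{TV}}\le C\varepsilon$.

(ii) *For $n>n_1$, step $n$ has expected cost at most $C\varepsilon^{-2}\log^2n$ and stores at most $C\log n$ numbers, states and observations. For $n\le n_1$, cost and storage are at most $\varepsilon^{-C}$.*

The constants are uniform over $\mathcal H$. For large $n$, the two theorems therefore determine the optimal cost up to a constant factor, in both $n$ and $\varepsilon$.

The reason for the factor $\log^2n$ is as follows. Locating the posterior requires the mean score to within $\varepsilon n^{-1/2}$. An analytic model can hide an oscillation of frequency $\log n$ and amplitude $\varepsilon/(\sqrt n\log n)$, which changes the mean score by that amount. Detecting it takes a number of simulations of the order of the inverse squared amplitude.

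**Remark 3.4.** Theorem 3.2 concerns simulators that return fresh draws. It says nothing about methods that evaluate $q_\theta$, or that exploit a smooth dependence of the simulator's output on $\theta$ for a fixed random seed.

### 3.2. Extension to correctly specified models

The data in Theorem 3.2 do not follow the model. This feature cannot be removed, as we now show.

**(A4)** The process $Y$ is generated by the model with parameter $\theta_\star$, with $X$ stationary. Draws from $g_\theta(x,\cdot)$ are available at unit cost.

Under (A4) the bias of the score estimate can be measured on simulated data and subtracted, as in indirect inference (Gouriéroux *et al.* [10]) and the bias correction of Kuk [14]. The lag then need not grow.

*Algorithm II.* Modify Algorithm I in two ways.

1. Use $\Delta=\Delta(n_0)$ in all epochs.
2. In the epoch $(T,2T]$, simulate $N$ independent observation sequences from the model with parameter $\vartheta_T$, each started from $\nu_{\vartheta_T}$ at time $T-\Delta+1$. For each block, compute $\Delta$ replicates at $\vartheta_T$ on each simulated sequence, and subtract the average of these $N\Delta$ replicates from $\widehat S_\tau$.

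The simulated sequences are generated as they are needed, and only their current windows are stored.

**Theorem 3.5.** *Assume* (A1)–(A4). *Then Theorem 3.3 holds for Algorithm II, with the expected cost and the storage for $n>n_1$ both bounded by $C\varepsilon^{-2}\log^2(1/\varepsilon)$. In particular, this family is exact and online.*

The same conclusion holds if the chain generating the data starts from $\nu_{\theta_\star}$, because its law then has a bounded density with respect to the stationary law.

## 4. Applications to implicit models

We give a class of implicit models satisfying (A1), and we show how to add the hidden state to the output. Our results concern orders of growth. The start-up phase is designed for ease of proof, and we make no claim about performance at moderate $n$.

**Example 4.1 (randomly forced flow).** Let $\mathsf X$ be a torus. Let $\psi_\theta(x,\zeta)$ be the time-one map of a vector field that is jointly real analytic in $(\theta,x,\zeta)$, where $\zeta$ ranges over a compact set. Consider

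$$
X_{t+1}=\psi_\theta(X_t,\zeta_{t+1})+\eta_{t+1},
$$

where the $\zeta_t$ are independent with a fixed law and the $\eta_t$ are independent wrapped Gaussian variables with density $w$. The transition density $\mathbb E\,w(x'-\psi_\theta(x,\zeta))$ is in general intractable.

By compactness, $\psi_\theta$ extends to a complex neighbourhood of $\Theta$ that does not depend on $(x,\zeta)$. The function $w$ is entire and positive at real points. On a smaller neighbourhood, $q_\theta$ therefore takes values in a compact subset of the right half-plane. So (A1) holds if, for instance, $X_1$ and the prior are uniform and the observations are categorical, with positive probabilities that are analytic in $(\theta,x)$.

**Example 4.2 (filtering under parameter uncertainty).** Draw $\theta$ from $\widehat\Pi_n$ and project it on $\Theta$. Let $L=1+\lceil\log\varepsilon/\log\rho\rceil$. Run a bootstrap filter with $LN$ particles on the last $L\wedge n$ observations, and select one particle according to the final weights.

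The truncation changes the filter by at most $\rho^{L-1}\le\varepsilon$ in total variation. Since the unnormalized particle filter is unbiased (Del Moral [7]), the law of the selected particle is within $\mathbb E|\widehat Z/Z-1|$ of the truncated filter. This is at most $C\varepsilon$ by Lemma A.3(i). We obtain a draw whose law is within $C\varepsilon$, in expected total variation, of the joint posterior of $(\theta,X_n)$. The extra cost is $O(\varepsilon^{-2}\log^2(1/\varepsilon))$.

## Appendix A. Proofs

### A.1. Proof of Theorem 3.1

For real $\theta$, the forward kernels of the hidden chain conditioned on the observations contract total variation by the factor $\rho$ at each step ([16], Theorem 3.1). The two predictive laws of $X_t$ that enter $h_{s,t}$ and $h_{s+1,t}$ are therefore within $\rho^{t-s-1}$ of each other when $s<t$. As $|\log g_\theta|\le C_0$, this gives

$$
|D_{s,t}(\theta)|\le C\rho^{t-s}\qquad\text{for real }\theta\in\Theta_{r_0}.
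\tag{A.1}
$$

We next bound $h_{s,t}$ at $z\in\Theta_{r_1}$, where $r_1\le r_0/2$ is small. Put $\theta=\operatorname{Re}z$. Define the unnormalized predictive densities by $a^z_s=\nu_z$ and

$$
a^z_{t+1}(x')=\int a_t^z(x)g_z(x,Y_t)q_z(x,x')\mu(\mathrm dx).
$$

Let $\phi_t(\mathrm dx)\propto a_t^\theta(x)g_\theta(x,Y_t)\mu(\mathrm dx)$ be the filter at $\theta$, and let $B_t(x',\mathrm dx)\propto q_\theta(x,x')\phi_t(\mathrm dx)$ be the backward kernel. Then $B_t(x',\cdot)\ge(1-\rho)\phi_t$. By Cauchy's estimate, the logarithms in (A1) at $z$ and $\theta$ differ by $O(r_1)$. Hence

$$
\frac{a_{t+1}^z}{a_{t+1}^\theta}(x')=\int\frac{a_t^z}{a_t^\theta}(x)\{1+O(r_1)\}B_t(x',\mathrm dx).
$$

Let $\delta=(1-\rho)/10$. We claim that $a_t^z/a_t^\theta=k_t(1+\xi_t)$, with a constant $k_t\ne0$ and $\|\xi_t\|_\infty\le\delta$. For small $r_1$ this holds at $t=s$ with $k_s=1$. If it holds at $t$, then

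$$
a_{t+1}^z/a_{t+1}^\theta=k_t\{1+(1-\rho)\phi_t(\xi_t)+\xi'\},\qquad \|\xi'\|_\infty\le\rho\delta+Cr_1 .
$$

Take $k_{t+1}=k_t\{1+(1-\rho)\phi_t(\xi_t)\}$. If $Cr_1\le\delta^2$, then $\|\xi_{t+1}\|_\infty\le(\rho\delta+\delta^2)/(1-\delta)\le\delta$, which proves the claim.

It follows that $Z_{s,t}(z)/Z_{s,t}(\theta)=k_t(1+b_t)$ with $|b_t|\le2\delta\le1/5$. Also $|k_{t+1}/k_t-1|\le1/10$. Thus $Z_{s,t}(z)/Z_{s,t-1}(z)$ lies in a fixed compact subset of the right half-plane. Its principal logarithm is a holomorphic extension of $h_{s,t}$, so $|D_{s,t}|\le C$ on $\Theta_{r_1}$.

Finally we use the two-constants theorem: a holomorphic function bounded by $C$ on the unit disc, and by $C\kappa$ on the real diameter with $\kappa\le1$, is bounded by $C\kappa^{1/2}$ at the points $iy$, $|y|\le1/4$. Indeed, the harmonic measure of the diameter in the half-disc exceeds $1/2$ at these points. For nonreal $z=\theta+iv\in\Theta_{r_1/8}$, apply this to $\zeta\mapsto D_{s,t}(\theta+\frac12r_1\zeta v/|v|)$, using (A.1). The theorem follows with $r=r_1/32$. ∎

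### A.2. Proof of Theorem 3.2

In model (3.1) the observations are independent, with density $(1+\theta y_1/2)(1+m(\theta)y_2/2)$. Under the given law of the data,

$$
\bar\ell(\theta)=\tfrac12\log(1-\theta^2/4)+\tfrac34\log(1+m(\theta)/2)+\tfrac14\log(1-m(\theta)/2).
$$

Call $m$ *admissible* if $|m|\le\frac12$ on $I$ and $\|m\|_{C^2(\Theta)}\le\gamma_0$. For a small absolute constant $\gamma_0$, every admissible $m$ has $\bar\ell''\in[-1,-\frac18]$ on $\Theta$ and $|\theta_\star|\le\frac14$. For small $\gamma$, all functions in the theorem are admissible, by Cauchy's estimate in the case of $\mathcal H$. This verifies (A3), and (A1) and (A2) are immediate on $\mathcal H$.

Let $\operatorname{Si}(z)=\int_0^z(\sin u)/u\,\mathrm du$. On the real line, $\operatorname{Si}$ has the sign of its argument, is bounded by $2$, and has all its derivatives bounded by $1$. Moreover, $\operatorname{Si}(u)\ge u/2$ on $[0,2]$, and $|\operatorname{Si}(z)|\le|z|e^{|\operatorname{Im}z|}$ on $\mathbb C$. The theorem is deduced from a two-point bound.

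**Proposition A.1.** *There are absolute constants $c_1,n_\star>0$ with the following property. Let $n\ge n_\star$, $1\le\omega\le\sqrt n$, $0<a\le1$ and $\eta=a/(\omega\sqrt n)$. Let $m$ be admissible, with maximizer $\theta_\star$, and suppose that*

$$
\widetilde m(\theta)=m(\theta)+\eta\operatorname{Si}(\omega(\theta-\theta_\star))
$$

*is admissible too. If an algorithm makes at most $\eta^{-2}/50$ expected calls under $m$, then $\max\{\operatorname{err}_n(m),\operatorname{err}_n(\widetilde m)\}\ge c_1a$.*

**Proof.** Let $\mathcal A$ be the event that both coordinates of $\sum_{t\le n}Y_t$ are within $4\sqrt n$ of their means. By Chebyshev's inequality, $\mathbb P(\mathcal A)\ge7/8$. Since $\ell_n$ is affine in this sum, we have $|\ell_n'-n\bar\ell'|\le C\sqrt n$ on $\Theta$ when $\mathcal A$ occurs. In terms of $u=\sqrt n(\theta-\theta_\star)$,

$$
-u^2/2-C|u|\le\ell_n(\theta)-\ell_n(\theta_\star)\le-u^2/16+C|u| .
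$$

On $\mathcal A$, the posterior under $m$ therefore gives mass at least $c$ to each of the sets $\{u<0\}$ and $\{1\le u\le2\}$.

Let $n_\pm$ be the number of observations with second coordinate $\pm1$, and put $\varphi(x)=n_+\log(1+x/2)+n_-\log(1-x/2)$. On $\mathcal A$ we have $\varphi'\ge n/8$ on $[-\gamma_0,\gamma_0]$, provided $n_\star$ is large and $\gamma_0$ is small. Passing from $m$ to $\widetilde m$ changes the log-likelihood by $\varphi(\widetilde m(\theta))-\varphi(m(\theta))$. This change has the sign of $u$, and for $1\le u\le2$ it is at least

$$
\frac n8\,\eta\operatorname{Si}(\omega u/\sqrt n)\ge\frac a{16}.
$$

So the posterior odds of $\{u>0\}$ are multiplied by at least $1+ca$. The two posterior probabilities of this set consequently differ by at least $ca$ on $\mathcal A$.

Let $P$ and $\widetilde P$ be the joint laws, under $m$ and $\widetilde m$, of the data, the algorithm's internal randomness and the simulator's answers. The data have the same law in both cases. Each answer contributes at most $(2\eta)^2/(1-\frac14)\le6\eta^2$ to the relative entropy. By the chain rule, $\mathrm{KL}(P\|\widetilde P)\le6/50$, and Pinsker's inequality gives $\|P-\widetilde P\|_{\mathrm{TV}}\le1/4$.

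The output is the same function of these variables under both models. Integrating the triangle inequality against $P\wedge\widetilde P$ yields

$$
\operatorname{err}_n(m)+\operatorname{err}_n(\widetilde m)\ge ca\,(P\wedge\widetilde P)(\mathcal A)\ge ca\bigl(\tfrac78-\tfrac14\bigr).\qquad∎
$$

**Proof of Theorem 3.2.** For $\omega=\log n$, the perturbation satisfies

$$
\sup_{\Theta_{1/4}}|\widetilde m-m|\le\eta\omega e^{\omega/4}\le n^{-1/4}.
\tag{A.2}
$$

For (i), take $m=0$, $\omega=\log n$ and $a=2\varepsilon/c_1$. Then $\widetilde m\in\mathcal H$ for large $n$. By Proposition A.1, the expected number of calls must exceed $\eta^{-2}/50=n\omega^2/(50a^2)$.

For (iii), take instead $\omega=n^{1/(2\beta-2)}$. Then $\|\widetilde m\|_{C^\beta(I)}\le2\eta\omega^\beta=2a\le\gamma$ for small $\varepsilon$, and the same argument applies.

For (ii), note that $\mathcal H$ is an open ball in a real Banach space. Fix one of the algorithms and an integer $i$, and let

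$$
\mathcal O=\{m\in\mathcal H:\ \operatorname{err}_n(m)>c_1/2\text{ for some }n\ge i\}.
$$

For fixed $n$, the function $\operatorname{err}_n$ is continuous. Indeed, replacing $m$ by a nearby $\widetilde m$ changes $\Pi_n$ by at most $Cn\|\widetilde m-m\|_\infty$ in total variation, while $\mathrm{KL}(P\|\widetilde P)$ is at most $C\|\widetilde m-m\|_\infty^2$ times the expected number of calls under $m$. Hence $\mathcal O$ is open.

Given $m\in\mathcal H$, apply Proposition A.1 with $a=1$ and $\omega=\log n$. Its hypotheses hold for all large $n$, so $m$ or $\widetilde m$ belongs to $\mathcal O$. By (A.2), $\mathcal O$ is dense. Baire's theorem provides a function $m$ in the intersection of these sets over all the algorithms and all $i$. ∎

### A.3. Proof of Theorem 3.3

The main step is to control the score error accumulated within an epoch. Let $\tau'\in(T,2T]$ be the end of a block, and put

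$$
\Xi=\sum_{\tau}\widehat S_\tau-\nabla(\ell_{\tau'}-\ell_T)(\vartheta_T),
$$

where the sum is over the blocks contained in $(T,\tau']$. We write $\|\cdot\|_2$ for the $L^2(\mathbb P)$ norm and assume throughout that $\varepsilon$ is small.

**Proposition A.2.** *For Algorithm I under* (A1)–(A3), *and for Algorithm II under* (A1)–(A4),

$$
|\Xi|\le\Xi'+C\varepsilon T|\vartheta_T-\theta_\star|,\qquad\text{where }\|\Xi'\|_2\le C\varepsilon\sqrt T .
$$

We first establish four lemmas. The first extends the variance bound of Cérou *et al.* [3] to moments of all real orders, in our setting.

**Lemma A.3.** *Fix a real $\theta\in\Theta_{r_0}$ and a window of $L$ observations with likelihood $Z$. The following bounds hold uniformly in both.*

(i) *With $M\ge L$ particles, $\mathbb E(\widehat Z/Z)^p\le e^{C_pL/M}$ for every real $p$, and $\mathbb E\log^2(\widehat Z/Z)\le CL/M$.*

(ii) *If $L\le2\Delta$, the estimator (2.3) satisfies $\mathbb E\Lambda=\log Z$ and $\operatorname{Var}\Lambda\le C$.*

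**Proof.** Number the window from $1$ to $L$. Let $\beta_t(x)$ be the density of $Y_{t:L}$ given $X_t=x$. By (A1), $\sup\beta_t/\inf\beta_t\le K=e^{4C_0}$.

Let $\eta_t^M$ be the empirical measure of the particles at time $t$, before weighting. Let $\widetilde\eta_t$ be the law from which they are drawn independently, given the past. Then $\widetilde\eta_1(\beta_1)=Z$ and $\widetilde\eta_{t+1}(\beta_{t+1})=\eta^M_t(\beta_t)/\eta_t^M(g_\theta(\cdot,Y_t))$. Hence

$$
\widehat Z/Z=\prod_{t=1}^LV_t,\qquad V_t=\eta_t^M(\beta_t)/\widetilde\eta_t(\beta_t).
$$

Each $V_t$ lies in $[1/K,K]$ and has conditional mean $1$ and conditional variance at most $K^2/M$. By Taylor's formula, the conditional mean of $V_t^p$ is at most $1+C_p/M$. This proves the first bound in (i). The second follows from $\log^2x\le x+x^{-1}-2$.

For (ii), the expression in braces in (2.3) equals

$$
\delta_l=\frac12\log\Bigl\{1+\frac{(A-A')^2}{4AA'}\Bigr\}\le\frac{(A-A')^2}{8AA'} .
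$$

By (i) and the Marcinkiewicz–Zygmund inequality, $\mathbb E\{(A-A')/Z\}^8\le C2^{-4l}$. By (i) and Jensen's inequality, $\mathbb E(Z/A)^4\le C$. The Cauchy–Schwarz inequality gives $\mathbb E\delta_l^2\le C2^{-2l}$. Thus $\sum_l\mathbb E\delta_l^2/p_l\le C$, which together with (i) bounds the variance.

If $A_l$ denotes an average of $2^l$ copies of $\widehat Z$, then $\mathbb E\delta_l=\mathbb E\log A_l-\mathbb E\log A_{l-1}$. So $\mathbb E\Lambda=\lim_l\mathbb E\log A_l=\log Z$, by the law of large numbers and bounded convergence. ∎

**Lemma A.4.** *Let $\Delta\ge2\pi/r$, and let $f$ be holomorphic on $\Theta_{4r}$ with $|f|\le1$. Then $|\nabla_\Delta f-\nabla f|\le Ce^{-r\Delta/16}$ on $\Theta_{2r}$. Moreover, $|w_j|\le C\Delta(j+1)^{-3}$.*

**Proof.** The bound on $w_j$ follows from $|G(u_j)|\le2/(\Delta u_j)$.

Fix $\theta\in\Theta_{2r}$ and a coordinate $i$. Let $U=\pi J/\Delta\in[r/2,r]$, and integrate

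$$
\frac{f(\theta+ze_i)\,G(z)}{z^2\cos(\Delta z)}
$$

around the rectangle $|\operatorname{Re}z|\le U$, $|\operatorname{Im}z|\le r$. Since $G$ is even and $G(0)=1$, the residue at $0$ is $\partial_if(\theta)$. The residues at $\pm u_j$ are $\mp w_jf(\theta\pm u_je_i)$. The residues thus add up to $(\nabla f-\nabla_\Delta f)_i(\theta)$.

For $z=x+iy$ with $|y|\le r$, we have $|G(z)|\le\exp\{-\Delta x^2/(4r)+3\Delta|y|/4\}$. On the horizontal sides, $|\cos\Delta z|\ge\sinh(\Delta r)\ge e^{\Delta r}/4$. On the vertical sides, $|\cos\Delta z|=\cosh(\Delta y)\ge e^{\Delta|y|}/2$. Hence $|G(z)/\cos\Delta z|\le4e^{-r\Delta/16}$ on the contour, where also $|z|\ge r/2$. ∎

**Lemma A.5.** *Let $Y$ be any process with summable strong mixing coefficients. Let $F=\sum F_{s,t}$, where $t$ ranges over at most $T$ consecutive integers, $s\le t$, and $F_{s,t}$ is a function of $Y_{s:t}$ bounded by $\delta\rho^{(t-s)/4}$. Then $\|F-\mathbb EF\|_2\le C\delta\sqrt T$.*

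*If the $F_{s,t}$ are holomorphic functions on $\Theta_{2r}$ satisfying this bound, the conclusion holds for $\|F-\mathbb EF\|_{C^2(\Theta)}$ as well. In particular, under* (A1) *and* (A2), *for $0\le n<n'$,*

$$
\bigl\|\,\|\ell_{n'}-\ell_n-(n'-n)\bar\ell\,\|_{C^2(\Theta)}\bigr\|_2\le C\sqrt{n'-n}.
\tag{A.3}
$$

**Proof.** Consider the terms with $t-s=j$. By the covariance inequality for bounded mixing variables, two such terms whose values of $t$ differ by $i>j$ have covariance at most $C\delta^2\rho^{j/2}\alpha(i-j)$. Their sum therefore has variance at most $C\delta^2\rho^{j/2}(j+1)T$. Summing the standard deviations over $j$ proves the first claim.

The $C^2(\Theta)$ norm of a holomorphic function is at most a constant times the integral of its modulus over $\Theta_{2r}$. The second claim follows by Minkowski's inequality. Finally, (2.1) and Theorem 3.1 show that $\mathbb E(\ell_{n'}-\ell_n)-(n'-n)\bar\ell$ is uniformly bounded on $\Theta_{4r}$, which gives (A.3). ∎

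The last lemma is a crude form of the Bernstein–von Mises theorem.

**Lemma A.6.** *Under* (A1)–(A3),

$$
\mathbb E\bigl\|\Pi_n-\mathcal N\bigl(\theta_\star+(nH)^{-1}\nabla\ell_n(\theta_\star),(nH)^{-1}\bigr)\bigr\|_{\mathrm{TV}}\le Cn^{-1/10}.
$$

**Proof.** We may assume that $n$ is large. By (A.3), $\|\ell_n-n\bar\ell\|_{C^2(\Theta)}\le n^{11/20}$ outside an event of probability $Cn^{-1/10}$. Suppose that this bound holds. Put $u=\sqrt n(\theta-\theta_\star)$ and $\zeta=\nabla\ell_n(\theta_\star)/\sqrt n$, so that $|\zeta|\le Cn^{1/20}$. For $|u|\le n^{1/15}$, Taylor's formula gives

$$
\ell_n(\theta)-\ell_n(\theta_\star)+\log\frac{\varpi(\theta)}{\varpi(\theta_\star)}=\zeta^\top u-\tfrac12u^\top Hu+O(n^{-3/10}).
$$

For $|u|>n^{1/15}$, both the left-hand side and $\zeta^\top u-\frac12u^\top Hu$ are at most $C+Cn^{1/20}|u|-c|u|^2\le-c|u|^2/2$. The integral of $\exp(\zeta^\top u-\frac12u^\top Hu)$ is bounded below by a positive constant. After normalization, the two densities are therefore within $Cn^{-3/10}$ in $L^1$. ∎

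**Proof of Proposition A.2 for Algorithm I.** Condition on the data and on $\vartheta_T$. By Lemma A.3(ii), a replicate has mean $\nabla_\Delta f_\tau(\vartheta_T)$. By (2.2) and Theorem 3.1, $|\nabla f_\tau|\le C\Delta$ on $\Theta_{2r}$. So the two values of $f_\tau$ in the $j$th term of (2.4) differ by at most $C\Delta u_j\le C(j+1)$. By Lemmas A.3 and A.4, the second moment of a replicate is at most

$$
C\sum_j\frac{w_j^2}{p_j'}(j+1)^2\le C\Delta^2\sum_j(j+1)^{-2}\le C\Delta^2 .
$$

There are at most $T/\Delta$ blocks, each with $N\Delta$ conditionally independent replicates. Hence

$$
\Bigl\|\sum_\tau\{\widehat S_\tau-\nabla_\Delta f_\tau(\vartheta_T)\}\Bigr\|_2\le C\sqrt{T/N}\le C\varepsilon\sqrt T.
\tag{A.4}
$$

For $t$ in the block $(\tau,\tau+\Delta]$, define

$$
R_{s,t}=\begin{cases}\nabla_\Delta D_{s,t}-\nabla D_{s,t},& s>\tau-\Delta,\\ -\nabla D_{s,t},& s\le\tau-\Delta.\end{cases}
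$$

In the second case $t-s>\Delta$. Theorem 3.1, Lemma A.4 and the choice of $c_0$ give

$$
|R_{s,t}|\le Ce^{-c_0\Delta}\rho^{(t-s)/4}\qquad\text{on }\Theta_{2r}.
\tag{A.5}
$$

By (2.1) and (2.2),

$$
\sum_\tau\nabla_\Delta f_\tau-\nabla(\ell_{\tau'}-\ell_T)=R,\qquad R=\sum_{t=T+1}^{\tau'}\sum_{s=1}^tR_{s,t}.
\tag{A.6}
$$

For Algorithm I we have $e^{-c_0\Delta}\le1/T$, so $|R|\le C\le C\varepsilon\sqrt T$. Together with (A.4), this proves the claim with $\Xi'=|\Xi|$. ∎

**Proof of Theorem 3.3.** Part (ii) follows from the description of the algorithm. Each step after $n_1$ computes $N$ replicates of expected cost $O(\Delta^2)$, and $\Delta\le C\log n$. The filters are run one at a time, so only one particle system, the recent observations and some running sums are stored. We prove (i) in three steps.

*Step 1: the start-up.* It produces $O(\varepsilon^{-17d-16})$ log-likelihood estimates. By Lemma A.3(i), each has an error above $\varepsilon^3$ with probability at most $Cn_1\varepsilon^{-6}/M_0$. Let $\mathcal G$ be the event that all these errors are at most $\varepsilon^3$ and that

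$$
\|\ell_{n_0}-n_0\bar\ell\|_{C^2(\Theta)}\le n_0\varepsilon^{3/2}.
$$

A union bound and (A.3) give $\mathbb P(\mathcal G^c)\le C\varepsilon$.

By Theorem 3.1, the derivatives of $\ell_n$ of order at most three are $O(n)$ on $\Theta_{2r}$. On $\mathcal G$, for $n\le n_1$, the unnormalized log-densities of $\widehat\Pi_n$ and $\Pi_n$ therefore differ by at most $C(\varepsilon^3+n_1\varepsilon^{17})\le C\varepsilon$. This proves (i) for $n\le n_1$.

Comparing $\widehat\theta$ with the centre nearest to $\theta_\star$, we find on $\mathcal G$ that

$$
0\le2\varepsilon^3+Cn_0\varepsilon^{17}-cn_0|\widehat\theta-\theta_\star|^2+Cn_0\varepsilon^{3/2}|\widehat\theta-\theta_\star| .
$$

Hence $|\widehat\theta-\theta_\star|\le C\varepsilon^{3/2}$, and so $\theta_\star\in\mathsf B$. The finite differences defining $\widehat H$ are within $C\varepsilon$ of $-\nabla^2\ell_{n_0}(\widehat\theta)/n_0$. Thus, on $\mathcal G$,

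$$
|\widehat H-H|\le C\varepsilon,\qquad |\vartheta_T-\theta_\star|\le C\varepsilon\quad\text{for all }T.
\tag{A.7}
$$

*Step 2: the recursion.* At the end $\tau$ of a block, put

$$
\mathcal E_\tau=v_\tau-\tau\theta_\star-H^{-1}\nabla\ell_\tau(\theta_\star).
$$

For a block end $\tau'\in(T,2T]$, let $W=\ell_{\tau'}-\ell_T-(\tau'-T)\bar\ell$. Summing (2.5) and using $\nabla\bar\ell(\theta_\star)=0$, we obtain

$$
\begin{aligned}
\mathcal E_{\tau'}-\mathcal E_T={}&(\tau'-T)\{\vartheta_T-\theta_\star+\widehat H^{-1}\nabla\bar\ell(\vartheta_T)\}\\
&+\{\widehat H^{-1}\nabla W(\vartheta_T)-H^{-1}\nabla W(\theta_\star)\}+\widehat H^{-1}\Xi .
\end{aligned}
$$

On $\mathcal G$, by (A.7) and Taylor's formula, the first term is at most $C\varepsilon T|\vartheta_T-\theta_\star|$ and the second is at most $C\varepsilon\|W\|_{C^2(\Theta)}$. Since $\theta_\star\in\mathsf B$ and projections on convex sets are contractions,

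$$
T|\vartheta_T-\theta_\star|\le|v_T-T\theta_\star|\le|\mathcal E_T|+C|\nabla\ell_T(\theta_\star)| .
$$

Proposition A.2 and (A.3) now give

$$
\|\mathcal E_{\tau'}\mathbf 1_{\mathcal G}\|_2\le(1+C\varepsilon)\|\mathcal E_T\mathbf 1_{\mathcal G}\|_2+C\varepsilon\sqrt T .
$$

For small $\varepsilon$ we have $1+C\varepsilon\le2^{1/4}$, and $|\mathcal E_{n_0}|\le Cn_0$. Iterating over the epochs, we find for every block end $n'$ that

$$
\|\mathcal E_{n'}\mathbf 1_{\mathcal G}\|_2\le Cn_0(n'/n_0)^{1/4}+C\varepsilon\sqrt{n'} .
$$

Since $n_0\le2\varepsilon^{-4}$, this is at most $C\varepsilon\sqrt{n'}$ when $n'\ge n_1/2$.

*Step 3: conclusion.* Let $n>n_1$. The means of $\widehat\Pi_n$ and of the Gaussian law in Lemma A.6 differ by at most $|\mathcal E_{n'}|/n'+C(\log n)/n$, because $n-n'\le C\log n$. On $\mathcal G$, the total variation distance between these two Gaussian laws is therefore at most

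$$
C\bigl\{|\mathcal E_{n'}|/\sqrt n+(\log n)/\sqrt n+|\widehat H-H|\bigr\}.
$$

By Step 2 and (A.7), the expectation of this quantity on $\mathcal G$ is at most $C\varepsilon$. Adding $\mathbb P(\mathcal G^c)\le C\varepsilon$ and the bound $Cn^{-1/10}\le C\varepsilon$ of Lemma A.6 completes the proof. ∎

### A.4. Proof of Theorem 3.5

The bounds on cost and storage follow from $\Delta=\Delta(n_0)\le C\log(1/\varepsilon)$. The proof of Theorem 3.3(i) used the estimates $\widehat S_\tau$ only through Proposition A.2, so it remains to prove that proposition for Algorithm II.

Write $\vartheta=\vartheta_T$, $a=T-\Delta+1$ and $\delta=e^{-c_0\Delta}\le\varepsilon^4$. For the replicates computed on the real data, (A.4)–(A.6) remain valid. The residual $R$ is no longer negligible. However, with $\bar R(\theta)=\mathbb ER(\theta)$, Lemma A.5 gives

$$
\|R(\vartheta)-\bar R(\vartheta)\|_2\le\Bigl\|\sup_\Theta|R-\bar R|\Bigr\|_2\le C\delta\sqrt T.
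\tag{A.8}
$$

We show that the simulated data reproduce $\bar R(\vartheta)$. Let $Y'$ be one simulated sequence, and let $\mathbb E'$ denote expectation over the simulation, given $\vartheta$. As in (A.6),

$$
\sum_\tau\nabla_\Delta f_\tau(\vartheta;Y')=\sum_{t=T+1}^{\tau'}\nabla h_{a,t}(\vartheta;Y')+R',\qquad R'=\sum_{t=T+1}^{\tau'}\sum_{s=a}^tR_{s,t}(\vartheta;Y').
\tag{A.9}
$$

The function $h_{a,t}(\vartheta;Y')$ is the true conditional log-density of $Y'_t$ given $Y'_{a:t-1}$, so its gradient has mean zero. Hence (A.9) has mean $\mathbb E'R'$.

By (A1), the mixing coefficients of $Y'$ are at most $\rho^i$. Lemma A.5, with (2.1), Theorem 3.1 and (A.5), bounds the variance of (A.9) by $CT$. We average over $N$ independent sequences and bound the noise of the replicates as in (A.4). This shows that the total subtracted by Algorithm II equals $\mathbb E'R'$ up to an error of $L^2$ norm at most $C\sqrt{T/N}$.

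It remains to compare $\mathbb E'R'$ with $\bar R(\vartheta)$. The transition and observation kernels are Lipschitz in $\theta$ for the total variation distance, and the transition kernels contract that distance by the factor $\rho$. By induction, the law of the simulated state at time $s\ge a$ is within $\rho^{s-a}+C|\vartheta-\theta_\star|$ of the stationary law at $\theta_\star$. Under (A4), the laws of $Y'_{s:t}$ and $Y_{s:t}$ are therefore within

$$
\rho^{s-a}+C(t-s+1)|\vartheta-\theta_\star|
$$

of each other. By (A.5), the terms of $\bar R$ with $s<a$ add up to at most $C\delta$. Consequently,

$$
\begin{aligned}
|\bar R(\vartheta)-\mathbb E'R'|&\le C\delta+C\delta\sum_{t=T+1}^{\tau'}\sum_{s=a}^t\rho^{(t-s)/4}\bigl\{\rho^{s-a}+(t-s+1)|\vartheta-\theta_\star|\bigr\}\\
&\le C\delta\,(1+T|\vartheta-\theta_\star|).
\end{aligned}
$$

Together with (A.4) and (A.8), this proves Proposition A.2 for Algorithm II, and hence the theorem. ∎
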